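\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tp}{top}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pl}{\nabla^\nu\bigl(\nabla^\mu(E)\bigr)}

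\begin{document}

\title{Plethysms of Schur functors and good filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla^\nu\circ\nabla^\mu$ be a composite of two Schur functors over a field of characteristic $p$. We determine, for all $\nu$, $\mu$ and $p$, when this functor is filtered by Schur functors. If $|\mu|\ge 3$, this happens precisely when $\nu$ is a $p$-core. More generally, we bound its good filtration dimension in terms of the defects of the symmetric group character labelled by $\nu$ and of its block. When $\nu$ has $p$-weight $w<p$ we show that this dimension is $(|\mu|-2)(p-1)w$ plus the greatest total height of a sequence of $p$-ribbons removable from $\nu$. As applications we classify the generalized Foulkes modules having a Specht filtration when $p\ge5$, and show that ordinary plethysm coefficients count highest-weight vectors in every block of weight less than $|\mu|$.
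\end{abstract}

\maketitle

\section{Introduction}

Let $\nabla^\lambda$ be the Schur functor whose formal character is the Schur function $s_\lambda$. Over the complex numbers, $\pl$ is a direct sum in which $\nabla^\lambda(E)$ appears $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ times. Finding a combinatorial rule for these multiplicities is Stanley's Problem~9 \cite{Stanley}. De Boeck, Paget and Wildon \cite{dBPW} study them by counting highest-weight vectors in an explicit model for $\pl$. The construction of this model makes sense over any field, so one may ask how much of the decomposition survives in prime characteristic. The most that can be expected is a \emph{good filtration}, that is, a filtration whose factors are modules $\nabla^\lambda(E)$. Such filtrations always exist for tensor products of Schur functors, but not for plethysms.

In this article we decide exactly when a plethysm has a good filtration, and measure the failure when it does not. We do not solve Stanley's problem: our results concern the structure of the modules, and give no rule for their characters.

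We use the following notation. Let $K$ be an infinite field of prime characteristic~$p$, let $v_p$ be the $p$-adic valuation, and let $\Par(r)$ be the set of partitions of $r$. We write $\lambda'$ for the conjugate of $\lambda$ and $\chi^\lambda$ for the ordinary irreducible character of the symmetric group labelled by $\lambda$. The \emph{good filtration dimension} $\gfd M$ of a non-zero polynomial representation $M$ is the least $g$ for which there is an exact sequence
\[ 0\to M\to M_0\to\cdots\to M_g\to0 \]
in which each $M_i$ has a good filtration.

\begin{definition}
An \emph{$e$-ribbon} is a connected skew diagram having $e$ boxes and containing no $2\times2$ square. Its \emph{height} is one less than its number of rows. The \emph{$p$-weight} of a partition $\nu$ is the number of $p$-ribbons that must be removed, one after another, to reach the $p$-core of $\nu$. Let $\sigma_p(\nu)$ be the greatest possible sum of the heights of these ribbons.
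\end{definition}

Fix $\mu\in\Par(m)$ and $\nu\in\Par(n)$, where $m\ge2$ and $n\ge1$. Let $w$ be the $p$-weight of $\nu$, and let $E$ be a $K$-vector space of finite dimension at least $mn$.

\begin{theorem}\label{thm:gfd}
The good filtration dimension of $\pl$ depends on $\mu$ only through $m$. It satisfies
\begin{equation}\label{eq:ribbon}
\gfd\pl\ \ge\ (m-2)(p-1)w+\sigma_p(\nu),
\end{equation}
with equality if $w<p$. For every $w$ we have
\begin{equation}\label{eq:defect}
(m-2)\,v_p\Bigl(\frac{n!}{\chi^\nu(1)}\Bigr)\ \le\ \frac{\gfd\pl}{p-1}\ \le\ (m-1)\,v_p\bigl((pw)!\bigr).
\end{equation}
\end{theorem}

The two valuations in \eqref{eq:defect} are the defects of $\chi^\nu$ and of its $p$-block. The condition $w<p$ says that this block has abelian defect groups; it holds for all $\nu$ when $n<p^2$. Both bounds in \eqref{eq:defect} are attained for every $m$, $n$ and $p$: see Remark~\ref{rem:sharp}. We have no closed formula for general $\nu$ when $w\ge p$, but none is needed for the following classification.

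\begin{theorem}\label{thm:good}
If $m\ge3$ then $\pl$ has a good filtration if and only if $\nu$ is a $p$-core. If $m=2$ then it has a good filtration if and only if any two hook lengths in the same column of $\nu$ have the same $p$-adic valuation.
\end{theorem}

Our third theorem is the analogue for symmetric groups. Let $S^\lambda$ be the Specht module over $K$ labelled by $\lambda$. The \emph{generalized Foulkes module} corresponding to $s_\nu\circ s_\mu$ is
\[ H^\nu_\mu=\Ind_{S_m\wr S_n}^{S_{mn}}\bigl((S^\mu)^{\otimes n}\otimes\Inf_{S_n}^{S_m\wr S_n}S^\nu\bigr), \]
where the top group $S_n$ permutes the factors of $(S^\mu)^{\otimes n}$.

\begin{theorem}\label{thm:Specht}
Let $p\ge5$. Then $H^\nu_\mu$ has a filtration by Specht modules if and only if $\nu$ satisfies the condition in Theorem~\ref{thm:good}.
\end{theorem}

Our final theorem locates the failure. Here a \emph{highest-weight vector} is a weight vector fixed by the group of upper unitriangular matrices.

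\begin{theorem}\label{thm:hw}
For $\lambda\in\Par(mn)$, let $c_\lambda$ be the dimension of the space of highest-weight vectors of weight $\lambda$ in $\pl$. If $\lambda$ has $p$-weight less than $m$ then
\[ c_\lambda=\langle s_\nu\circ s_\mu,s_\lambda\rangle. \]
This equation holds for all $\lambda$ if $\nu$ satisfies the condition in Theorem~\ref{thm:good}. Otherwise $c_\lambda>\langle s_\nu\circ s_\mu,s_\lambda\rangle$ for some $\lambda$.
\end{theorem}

\begin{example}
Take $p=2$, $\nu=(2)$ and $\mu=(3)$. By Theorem~\ref{thm:gfd}, $\Sym^2(\Sym^3E)$ has good filtration dimension $1$, so by Theorem~\ref{thm:hw} it has a highest-weight vector not predicted by $s_{(2)}\circ s_{(3)}=s_{(6)}+s_{(4,2)}$. To find one, let $e_1,e_2,\ldots$ be a basis of $E$ and put $x_i=e_1^{3-i}e_2^i$. The substitution $e_2\mapsto e_2+te_1$ sends $x_0x_3-x_1x_2$ to
\[ x_0x_3-x_1x_2+2t(x_0x_2-x_1^2). \]
Thus $x_0x_3-x_1x_2$ is a highest-weight vector of weight $(3,3)$. This partition has $2$-weight $3$, so the bound on the $p$-weight in Theorem~\ref{thm:hw} cannot be relaxed.

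Now take $p=3$ and $\nu=(3,3)$. We may remove either two $3$-ribbons of height~$0$ or two of height $1$. Hence $w=2$, $\sigma_3(\nu)=2$ and
\[ \gfd\nabla^{(3,3)}\bigl(\nabla^\mu(E)\bigr)=4m-6 \]
for every $\mu\in\Par(m)$. When $m\ge3$, the only partitions $\nu$ of $6$ for which there is a good filtration are the $3$-cores $(4,2)$ and $(2,2,1,1)$.
\end{example}

We next describe the earlier work on these questions, and then outline the proofs.

\subsection*{Antecedents of the main theorems}

\subsubsection*{Theorem~\ref{thm:gfd}}
Good filtration dimension was introduced by Friedlander and Parshall \cite{FP}. Our starting point is Touz\'e's formula \cite[Theorem 6.7]{Touze} for the Ringel dual of a plethysm, from which the independence of $\mu$ quickly follows. For $\nu=(n)$ and $\nu=(1^n)$ his formula leads to the classical derived functors of symmetric and exterior powers \cite{DP}. What is new here is the treatment of an arbitrary $\nu$.

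When $m=2$, the proof shows that the dimension in Theorem~\ref{thm:gfd} is that of the Weyl module $\Delta^{\nu'}(E)$. Thus $\gfd\Delta^{\nu'}(E)=\sigma_p(\nu)$ whenever $w<p$. Parker \cite{Parker} found the good filtration dimension of Weyl modules with regular highest weight; such weights exist only when $p\ge\dim E$.

\subsubsection*{Theorem~\ref{thm:good}}
Boffi \cite{Boffi} proved that $\Sym^n\circ\Sym^2$ and $\Sym^n\circ\bigwedge^2$ have good filtrations defined over $\Z$. Touz\'e \cite[Corollary 6.10]{Touze} confirmed a conjecture of Boffi by showing that $\Sym^n\circ\Sym^m$ and $\Sym^n\circ\bigwedge^m$ have no such filtration over $\Z$ when $m\ge3$ and $n\ge2$. In the other direction, good filtrations exist when $p$ is large compared with $n$; see \cite{Alexandre} for a geometric application. Theorem~\ref{thm:good} treats each prime separately, and all $\nu$ and $\mu$. By Corollary~\ref{cor:universal}, Boffi's two families are the only non-trivial plethysms with a good filtration in every characteristic.

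\subsubsection*{Theorem~\ref{thm:Specht}}
Paget \cite{Paget} constructed a Specht filtration of $H^{(n)}_{(2)}$. We pass between general linear and symmetric groups using results of Kleshchev and Nakano \cite{KN} and of Hemmer and Nakano \cite{HN}.

\subsubsection*{Theorem~\ref{thm:hw}}
In characteristic zero, $c_\lambda=\langle s_\nu\circ s_\mu,s_\lambda\rangle$ for all $\lambda$, and this equation underlies the proofs in \cite{dBPW}. The last two assertions of the theorem follow from Theorem~\ref{thm:good} by a standard argument. The first uses Touz\'e's formula again.

\subsection*{Ringel duality and Frobenius twists}

The Ringel duality functor $\Theta$ is a self-equivalence of the derived category of polynomial representations. The good filtration dimension of $M$ is the top degree in which $\Theta M$ has cohomology. For $M=\pl$, Touz\'e's formula identifies this with the top degree of $\Theta^m\nabla^\nu$.

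We do not compute the complex $\Theta^m\nabla^\nu$. Its top degree is detected by maps into tensor products of Frobenius twists of the natural representation, and $\Theta$ merely shifts these objects. We may therefore move $\Theta^{m-1}$ to the other side of a $\Hom$ space. This reduces the problem, for all $m$ at once, to extensions of one Weyl module by these tensor products (Proposition~\ref{prop:formula}). In \S\ref{sec:gfd} we control these extensions by removing ribbons. The use of Steinberg's theorem to reduce questions of homological dimension to Frobenius twists goes back to Totaro \cite{Totaro}. A connection between ribbons and extensions involving Frobenius twists appears in work of Cha{\l}upnik \cite{ChalupnikWeyl}.

\section{Background}\label{sec:background}

\subsection{Partitions and ribbons}\label{subsec:ribbons}

We use the following facts from \cite[\S2.7]{JK}. Let $e\ge1$. Removing $e$-ribbons from $\lambda$ for as long as possible always ends at the same partition, the $e$-core of $\lambda$. The number removed, called the $e$-weight, is the number of hook lengths of $\lambda$ divisible by $e$. The parity of the sum of their heights is independent of the choices made. The removal of an $ae$-ribbon can be carried out by removing $a$ ribbons of size $e$.

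Let $\psi_\rho$ denote the power sum symmetric function labelled by $\rho$. Then $\langle\psi_\rho,s_\lambda\rangle=\chi^\lambda(\rho)$. By the Murnaghan--Nakayama rule, this is a sum over all ways to remove ribbons of sizes $\rho_1,\rho_2,\ldots$ from $\lambda$, with the sizes taken in any fixed order. A way of total height $h$ contributes $(-1)^h$.

\subsection{Polynomial functors}\label{subsec:functors}

Let $\PP_r$ be the category of strict polynomial functors of degree $r$ over $K$. If $\dim E\ge r$ then evaluation at $E$ is an equivalence from $\PP_r$ to the category of finite-dimensional polynomial $\GL(E)$-modules of degree $r$: see \cite[\S3]{FS}. We therefore work with functors from now on. Let $\ch M$ be the formal character of $M$.

Let $\Delta^\lambda$ be the Weyl functor dual to $\nabla^\lambda$. Thus $\nabla^{(r)}=\Sym^r$, $\Delta^{(r)}$ is the divided power $\Gamma^r$, and $\nabla^{(1^r)}=\Delta^{(1^r)}=\bigwedge^r$. For a composition $\beta$, put $\bigwedge^\beta=\bigotimes_i\bigwedge^{\beta_i}$. Let $M^{(k)}$ be the $k$th Frobenius twist of $M$ and let $I$ be the identity functor. The functor $I^{(k)}$ is simple, with character $\psi_{(p^k)}$. The functors $\Gamma^r$ and $I^{\otimes r}$ are projective, and represent the weight spaces of weights $(r)$ and $(1^r)$, respectively.

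We need five standard results.

\smallskip\noindent
\textbf{(P1)} The category $\PP_r$ is a highest weight category for the dominance order, and has finite global dimension. The space $\Ext^i(\Delta^\lambda,\nabla^\kappa)$ is $K$ if $i=0$ and $\lambda=\kappa$, and otherwise is zero. Hence
\begin{equation}\label{eq:Euler}
\sum_i(-1)^i\dim\Ext^i(\Delta^\lambda,M)=\langle\ch M,s_\lambda\rangle.
\end{equation}
Moreover $\gfd M$ is the greatest $i$ such that $\Ext^i(\Delta^\lambda,M)\ne0$ for some $\lambda$. See \cite[Appendix]{DonkinBook} and \cite{FP}.

\smallskip\noindent
\textbf{(P2)} Each $\bigwedge^\beta$ has a good filtration and a filtration by Weyl functors. There is an embedding $\Delta^\lambda\to\bigwedge^{\lambda'}$ whose cokernel has a filtration by Weyl functors. See \cite{DonkinBook}.

\smallskip\noindent
\textbf{(P3)} Each $M\in\PP_r$ is a direct sum $\bigoplus_\gamma M_\gamma$ over $p$-cores $\gamma$, where the highest weights of the composition factors of $M_\gamma$ have $p$-core $\gamma$: see \cite{DonkinBlocks}. We call $M_\gamma$ a \emph{block summand}, of \emph{weight} $(r-|\gamma|)/p$. The functors $\nabla^\lambda$ and $\Delta^\lambda$ lie in the block of the $p$-core of $\lambda$, and there are no extensions between different blocks.

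\smallskip\noindent
\textbf{(P4)} Call a simple functor \emph{restricted} if its highest weight $\lambda$ satisfies $\lambda_i-\lambda_{i+1}<p$ for all $i$. A simple functor of degree $r$ is restricted if and only if its $(1^r)$-weight space is non-zero \cite[\S6.4]{Green}. By Steinberg's tensor product theorem, every simple functor has the form $L_0\otimes L_1^{(1)}\otimes L_2^{(2)}\otimes\cdots$ with each $L_k$ restricted. Simple functors are self-dual.

\smallskip\noindent
\textbf{(P5)} The space $\Ext^*(M,F_0\otimes\cdots\otimes F_k)$ is isomorphic to the space of extensions from $M(V_0\oplus\cdots\oplus V_k)$ to $F_0(V_0)\otimes\cdots\otimes F_k(V_k)$, regarded as functors of $k+1$ variables. Extensions between two external tensor products are given by the K\"unneth formula. See \cite[\S1]{FFSS}. If $F$ and $G$ have positive degree then, by \cite[Theorem 2.13]{FS},
\begin{equation}\label{eq:vanish}
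\Ext^*(F\otimes G,I^{(k)})=0.
\end{equation}
The functor $\Delta^\lambda(V\oplus W)$ has a filtration with one factor $\Delta^\kappa(V)\otimes\Delta^{\lambda/\kappa}(W)$ for each $\kappa\subseteq\lambda$: see \cite[Theorem II.4.11]{ABW}. The skew Weyl functor $\Delta^{\lambda/\kappa}$ has a filtration by Weyl functors, with multiplicities given by the Littlewood--Richardson rule \cite{BoffiSkew}.

\smallskip
Let $J_k$ be the rational span of those $\psi_\rho$ for which the parts of $\rho$ divisible by $p$ have sum at least $pk$.

\begin{lemma}\label{lemma:blocks}
If $M\in\PP_r$ and $\ch M\in J_k$ then every block summand of $M$ of weight less than $k$ is zero.
\end{lemma}

\begin{proof}
Let $\psi_\rho$ be one of the spanning elements of $J_k$ and suppose that $\chi^\lambda(\rho)\ne0$. Apply the Murnaghan--Nakayama rule, taking the parts divisible by $p$ first. This shows that $\lambda$ has $p$-weight at least $k$. Hence only such $s_\lambda$ appear in $\ch M$. The character of $M_\gamma$ is the projection of $\ch M$ onto the span of the $s_\lambda$ with $p$-core $\gamma$, so the lemma follows.
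\end{proof}

\subsection{Ringel duality and derived functors}\label{subsec:Ringel}

Let $\DD_r$ be the bounded derived category of $\PP_r$, with shifts defined so that $H^i(C[k])=H^{i+k}(C)$. For non-zero $C\in\DD_r$, let $\tp C$ be the greatest $i$ such that $H^i(C)\ne0$.

\emph{Ringel duality} is a triangulated equivalence $\Theta:\DD_r\to\DD_r$. It has the following properties, for which see \cite{ChalupnikKoszul}, \cite{Krause} and \cite[\S3]{Touze}. If $M\in\PP_r$ then the $\beta$-weight space of $H^i(\Theta M)$ is $\Ext^i(\bigwedge^\beta,M)$. Moreover
\begin{equation}\label{eq:Theta}
\Theta(C\otimes D)\cong\Theta C\otimes\Theta D\qquad\text{and}\qquad\Theta\nabla^\lambda\cong\Delta^{\lambda'}.
\end{equation}

For a vector space $V$, let $\mathsf{K}(V,k)$ be the simplicial vector space that corresponds, under the Dold--Kan equivalence, to $V$ placed in homological degree $k$. The main theorem of \cite{Touze} states that for $M\in\PP_r$ there are isomorphisms, natural in $V$,
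\begin{equation}\label{eq:DP}
H^i(\Theta^kM)(V)\cong\pi_{kr-i}\,M\bigl(\mathsf{K}(V,k)\bigr).
\end{equation}

\section{A formula for $\gfd\pl$}\label{sec:formula}

\begin{lemma}\label{lemma:top}
If $M\in\PP_r$ is non-zero then $\gfd M=\tp\Theta M$.
\end{lemma}

\begin{proof}
Let $g=\gfd M$. By (P1), $\Ext^i(X,M)=0$ whenever $i>g$ and $X$ has a filtration by Weyl functors. Taking $X=\bigwedge^\beta$ gives $\tp\Theta M\le g$. Taking $X$ to be the cokernel in (P2) shows that $\Ext^g(\bigwedge^{\lambda'},M)\to\Ext^g(\Delta^\lambda,M)$ is surjective. The target is non-zero for some $\lambda$, so $H^g(\Theta M)\ne0$.
\end{proof}

The next proposition is a consequence of \cite[Theorem 6.7]{Touze}. We deduce the form that we need directly from \eqref{eq:DP}.

\begin{proposition}\label{prop:plethysm}
Let $F\in\PP_n$ and $G\in\PP_m$ be non-zero, and suppose that $G$ has a good filtration. Let $G'=H^0(\Theta G)$. Then for all $i$,
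\[ \ch H^i\bigl(\Theta(F\circ G)\bigr)=\bigl(\ch H^i(\Theta^mF)\bigr)\circ\ch G'. \]
Moreover $\gfd(F\circ G)=\tp\Theta^mF$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:top} we have $\Theta G\cong G'$, and in particular $G'\ne0$. Let $V=K^d$, let $T$ be the diagonal torus of $\GL(V)$, and put $W=G'(V)$. By \eqref{eq:DP}, the simplicial $T$-module $X=G(\mathsf{K}(V,1))$ has $\pi_mX\cong W$ and no other homotopy. Rational $T$-modules are semisimple, so the Dold--Kan equivalence gives a $T$-equivariant simplicial homotopy equivalence $X\simeq\mathsf{K}(W,m)$. Applying $F$ degreewise preserves simplicial homotopies. Using \eqref{eq:DP} twice more, we get isomorphisms of $T$-modules
\[ H^i\bigl(\Theta(F\circ G)\bigr)(V)\cong\pi_{mn-i}F(X)\cong\pi_{mn-i}F\bigl(\mathsf{K}(W,m)\bigr)\cong H^i(\Theta^mF)(W). \]
This proves the character formula. Since $\dim W\ge n$ for large $d$, it also shows that $H^i(\Theta(F\circ G))\ne0$ if and only if $H^i(\Theta^mF)\ne0$. Now apply Lemma~\ref{lemma:top}.
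\end{proof}

\begin{definition}
Let $A(n)$ be the set of partitions of $n$ all of whose parts are powers of $p$, allowing $p^0=1$. For $\alpha=(p^{k_1},\ldots,p^{k_\ell})\in A(n)$, define
\[ I_\alpha=I^{(k_1)}\otimes\cdots\otimes I^{(k_\ell)}\qquad\text{and}\qquad d(\alpha)=\sum_{i=1}^\ell(p^{k_i}-1)=n-\ell. \]
\end{definition}

Note that $\ch I_\alpha=\psi_\alpha$. The following two lemmas give the properties of $I_\alpha$ described in the introduction. The first is a special case of results in \cite{ChalupnikKoszul}.

\begin{lemma}\label{lemma:shift}
If $\alpha\in A(n)$ then $\Theta I_\alpha\cong I_\alpha[-d(\alpha)]$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta} we may assume that $\alpha$ has a single part $q=p^k$, and that $k\ge1$. The Koszul complex
\[ \textstyle 0\to\Gamma^q\to\Gamma^{q-1}\otimes\bigwedge^1\to\cdots\to\Gamma^1\otimes\bigwedge^{q-1}\to\bigwedge^q\to0 \]
is exact. By \eqref{eq:vanish}, $\Ext^i(\bigwedge^q,I^{(k)})\cong\Ext^{i-q+1}(\Gamma^q,I^{(k)})$. This is $K$ if $i=q-1$ and otherwise is zero. Again by \eqref{eq:vanish}, $\Ext^*(\bigwedge^\beta,I^{(k)})=0$ if $\beta$ has more than one non-zero part. Hence $\Theta I^{(k)}$ has cohomology only in degree $q-1$, and this cohomology has character $\psi_{(q)}$. It is therefore the simple functor $I^{(k)}$.
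\end{proof}

\begin{lemma}\label{lemma:detect}
If $C\in\DD_n$ is non-zero then $\tp C$ is the greatest integer $g$ such that $\Hom(C,I_\alpha[-g])\ne0$ for some $\alpha\in A(n)$.
\end{lemma}

\begin{proof}
Let $t=\tp C$ and $N\in\PP_n$. The space $\Hom(C,N[-g])$ is zero if $g>t$, and is $\Hom(H^t(C),N)$ if $g=t$. Since $H^t(C)$ has a simple quotient, it suffices to show that every simple functor embeds in some $I_\alpha$. By (P4), a restricted simple functor $L$ of degree $r$ is a quotient of $I^{\otimes r}$. Both functors are self-dual, so $L$ embeds in $I^{\otimes r}$, and $L^{(k)}$ embeds in $(I^{(k)})^{\otimes r}$. The claim now follows from Steinberg's theorem.
\end{proof}

\begin{proposition}\label{prop:formula}
We have
\[ \gfd(\nabla^\nu\circ\nabla^\mu)=\max\bigl\{(m-1)d(\alpha)-j:\alpha\in A(n),\ \Ext^j(\Delta^{\nu'},I_\alpha)\ne0\bigr\}. \]
Every pair $(\alpha,j)$ appearing on the right-hand side satisfies $0\le j\le d(\alpha)$.
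\end{proposition}

\begin{proof}
By Proposition~\ref{prop:plethysm} and \eqref{eq:Theta}, the left-hand side is $\tp\Theta^{m-1}\Delta^{\nu'}$. Since $\Theta$ is an equivalence, Lemma~\ref{lemma:shift} gives
\[ \Hom\bigl(\Theta^{m-1}\Delta^{\nu'},I_\alpha[-g]\bigr)\cong\Hom\bigl(\Delta^{\nu'},I_\alpha[(m-1)d(\alpha)-g]\bigr). \]
The formula now follows from Lemma~\ref{lemma:detect}. By Lemmas~\ref{lemma:top} and~\ref{lemma:shift} we have $\gfd I_\alpha=d(\alpha)$, which gives the final claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:gfd}}\label{sec:gfd}

It remains to study the extensions in Proposition~\ref{prop:formula}. We begin with a single ribbon.

\begin{lemma}\label{lemma:oneRibbon}
Let $\lambda/\kappa$ be a skew diagram with $p$ boxes. If it is a ribbon of height~$h$ then $\Ext^*(\Delta^{\lambda/\kappa},I^{(1)})$ is one-dimensional and lies in degree $h$. Otherwise this space is zero.
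\end{lemma}

\begin{proof}
Suppose first that $\kappa=\varnothing$. If $\lambda$ is not a hook then it is a $p$-core. The highest weight $(p)$ of $I^{(1)}$ has empty $p$-core, so the space is zero by (P3). If $\lambda=(p)$ then the claim holds because $\Gamma^p$ is projective and represents the $(p)$-weight space. For $1\le h\le p-1$, the Koszul complex gives an exact sequence
\[ \textstyle 0\to\Delta^{(p-h+1,1^{h-1})}\to\Gamma^{p-h}\otimes\bigwedge^h\to\Delta^{(p-h,1^h)}\to0. \]
Hence, by \eqref{eq:vanish},
\[ \Ext^j(\Delta^{(p-h,1^h)},I^{(1)})\cong\Ext^{j-1}(\Delta^{(p-h+1,1^{h-1})},I^{(1)}), \]
and the claim for hooks follows by induction on $h$.

Now let $\kappa$ be arbitrary. If $\lambda/\kappa$ is disconnected then $\Delta^{\lambda/\kappa}$ is a tensor product of two functors of positive degree, and we apply \eqref{eq:vanish}. If it is connected, take the filtration by Weyl functors in (P5). By the first paragraph, only the factors labelled by hooks contribute. By the Littlewood--Richardson rule there is no such factor if $\lambda/\kappa$ contains a $2\times2$ square. If $\lambda/\kappa$ is a ribbon of height $h$ then there is exactly one, namely $\Delta^{(p-h,1^h)}$.
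\end{proof}

\begin{lemma}\label{lemma:ribbons}
Let $\lambda\in\Par(n)$ and $\alpha=(p^k,1^{n-pk})$, where the exponents denote multiplicities. If $\Ext^j(\Delta^\lambda,I_\alpha)\ne0$ then one can successively remove from $\lambda$ a sequence of $k$ ribbons of size $p$ and total height $j$. The converse holds when $k$ is the $p$-weight of $\lambda$.
\end{lemma}

\begin{proof}
By (P5), we must find the extensions from $\Delta^\lambda(V_0\oplus\cdots\oplus V_k)$ to
\[ N=V_0^{\otimes(n-pk)}\otimes V_1^{(1)}\otimes\cdots\otimes V_k^{(1)}. \]
Only the summand of multidegree $(n-pk,p,\ldots,p)$ matters. It has a filtration with one factor
\[ \Delta^{\kappa(0)}(V_0)\otimes\Delta^{\kappa(1)/\kappa(0)}(V_1)\otimes\cdots\otimes\Delta^{\kappa(k)/\kappa(k-1)}(V_k) \]
for each chain $\kappa(0)\subset\cdots\subset\kappa(k)=\lambda$ in which every step adds $p$ boxes. By (P1) and (P2), $\Ext^*(\Delta^{\kappa(0)},I^{\otimes(n-pk)})$ lies in degree $0$ and has dimension $\chi^{\kappa(0)}(1)>0$. By Lemma~\ref{lemma:oneRibbon} and the K\"unneth formula, the displayed factor has non-zero extensions to $N$ if and only if every step of the chain is a ribbon. In this case they lie in a single degree, equal to the total height of the ribbons. The first claim follows from the long exact sequences of the filtration.

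If $k$ is the $p$-weight of $\lambda$ then, by \S\ref{subsec:ribbons}, all these total heights have the same parity. Every connecting homomorphism is then zero, so each chain of ribbons contributes to $\Ext^*(\Delta^\lambda,I_\alpha)$.
\end{proof}

For general $\alpha$ we use only the character of $I_\alpha$.

\begin{lemma}\label{lemma:support}
Let $\lambda\in\Par(n)$ have $p$-weight $w$.
\begin{itemize}
\item[(i)] If $\alpha\in A(n)$ and $\Ext^*(\Delta^\lambda,I_\alpha)\ne0$ then the parts of $\alpha$ greater than $1$ have sum at most $pw$, and $d(\alpha)\le(p-1)v_p((pw)!)$.
\item[(ii)] There exists $\alpha\in A(n)$ such that $\Ext^*(\Delta^\lambda,I_\alpha)\ne0$ and $d(\alpha)=(p-1)v_p(n!/\chi^\lambda(1))$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose that the parts greater than $1$ have sum $pk$. Then $\ch I_\alpha\in J_k$, so $k\le w$ by Lemma~\ref{lemma:blocks} and (P3). If $q$ is a power of $p$ then $q-1=(p-1)v_p(q!)$. Hence $d(\alpha)=(p-1)v_p(\prod_i\alpha_i!)$. Since $\prod_i\alpha_i!$ divides $(pw)!$, this proves (i).

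For (ii), let $w_r$ be the $p^r$-weight of $\lambda$, so $w_0=n$. The $p^{r+1}$-core of $\lambda$ has $p^r$-weight $a_r=w_r-pw_{r+1}$, and its $p^r$-core is that of $\lambda$. Let $\alpha$ have $a_r$ parts of size $p^r$ for each $r\ge0$. Evaluate $\chi^\lambda(\alpha)$ by the Murnaghan--Nakayama rule, taking the parts in decreasing order. The ribbons of size $p^r$ necessarily lead from the $p^{r+1}$-core of $\lambda$ to its $p^r$-core, and the parity of their total height is fixed. There is therefore no cancellation, and $\chi^\lambda(\alpha)\ne0$. By \eqref{eq:Euler}, $\Ext^*(\Delta^\lambda,I_\alpha)\ne0$. Finally
\[ d(\alpha)=n-\sum_{r\ge0}a_r=(p-1)\sum_{r\ge1}w_r. \]
The last sum is the $p$-adic valuation of the product of the hook lengths of $\lambda$, and this product is $n!/\chi^\lambda(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gfd}]
We evaluate the maximum in Proposition~\ref{prop:formula}, which depends on $\mu$ only through $m$. The partitions $\nu$ and $\nu'$ have the same hook lengths. Since $0\le j\le d(\alpha)$, each term in the maximum lies between $(m-2)d(\alpha)$ and $(m-1)d(\alpha)$. Thus the two parts of Lemma~\ref{lemma:support}, applied with $\lambda=\nu'$, give the two inequalities in~\eqref{eq:defect}.

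Now let $\alpha$ have $k$ parts equal to $p$ and all its other parts equal to $1$, so that $d(\alpha)=(p-1)k$. Conjugation takes a $p$-ribbon of height $h$ to one of height $p-1-h$. It therefore takes $k$ ribbons of total height $j$ removed from $\nu'$ to $k$ ribbons of total height $s=(p-1)k-j$ removed from $\nu$. In these terms,
\begin{equation}\label{eq:term}
(m-1)d(\alpha)-j=(m-2)(p-1)k+s.
\end{equation}
By the converse in Lemma~\ref{lemma:ribbons}, the term with $k=w$ and $s=\sigma_p(\nu)$ appears in the maximum. This proves \eqref{eq:ribbon}.

Suppose finally that $w<p$. By Lemma~\ref{lemma:support}(i), no $\alpha$ appearing in the maximum has a part as large as $p^2$. By Lemma~\ref{lemma:ribbons}, every term therefore has the form \eqref{eq:term}, where $k\le w$ and $s$ is the total height of some $k$ ribbons removed from $\nu$. We can continue removing ribbons until we reach the $p$-core, and heights are non-negative, so $s\le\sigma_p(\nu)$. Since $m\ge2$, equality holds in \eqref{eq:ribbon}.
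\end{proof}

\begin{remark}\label{rem:sharp}
If $\nu$ is $(n)$ or $(1^n)$ then both valuations in \eqref{eq:defect} equal $v_p(n!)$. When $\nu=(n)$ we have $\Delta^{\nu'}=\bigwedge^n$, and by Lemma~\ref{lemma:shift} only $j=d(\alpha)$ appears in Proposition~\ref{prop:formula}. When $\nu=(1^n)$ we have $\Delta^{\nu'}=\Gamma^n$, and only $j=0$ appears. Hence, by Lemma~\ref{lemma:support},
\begin{align*}
\gfd\Sym^n\bigl(\nabla^\mu(E)\bigr)&=(m-2)(p-1)v_p(n!),\\
\gfd\textstyle\bigwedge^n\bigl(\nabla^\mu(E)\bigr)&=(m-1)(p-1)v_p(n!).
\end{align*}
Taking $n=p^2$ shows that the hypothesis $w<p$ cannot be dropped from the equality case of \eqref{eq:ribbon}.
\end{remark}

\section{Proof of Theorem~\ref{thm:good}}\label{sec:good}

If $\nu$ is a $p$-core then $w=0$, so $\gfd\pl=0$ by \eqref{eq:defect}. If $\nu$ is not a $p$-core and $m\ge3$ then $\gfd\pl\ge p-1$ by \eqref{eq:ribbon}. This proves the first assertion.

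Let $m=2$. By Proposition~\ref{prop:plethysm}, \eqref{eq:Theta} and Lemma~\ref{lemma:top},
\[ \gfd(\nabla^\nu\circ\nabla^\mu)=\tp\Theta\Delta^{\nu'}=\gfd\Delta^{\nu'}. \]
Comparing characters shows that $\Delta^{\nu'}$ has a good filtration if and only if it is isomorphic to $\nabla^{\nu'}$. Every non-zero map $\Delta^{\nu'}\to\nabla^{\nu'}$ has simple image, so this holds if and only if $\Delta^{\nu'}$ is simple. By Carter's criterion, in the form proved in \cite{JM}, the functor $\Delta^\lambda$ is simple if and only if any two hook lengths in the same row of $\lambda$ have the same $p$-adic valuation. Taking $\lambda=\nu'$ completes the proof.\hfill$\qed$

\begin{corollary}\label{cor:universal}
Let $m,n\ge2$. The functor $\nabla^\nu\circ\nabla^\mu$ has a good filtration in every characteristic if and only if $m=2$ and $\nu=(n)$.
\end{corollary}

\begin{proof}
Since $n\ge2$, some hook length of $\nu$ exceeds $1$, so $\nu$ is not a $p$-core for every~$p$. The hook lengths in a column are distinct, so they have the same valuation at every prime if and only if the column has a single box. Now apply Theorem~\ref{thm:good}.
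\end{proof}

\section{Proof of Theorem~\ref{thm:Specht}}\label{sec:Specht}

For a $KS_r$-module $U$, let $\mathcal{G}U\in\PP_r$ be the functor $V\mapsto V^{\otimes r}\otimes_{KS_r}U$. By \cite{KN} and \cite[\S3]{HN}, if $p\ge5$ then
\begin{equation}\label{eq:HN}
\mathcal{G}S^\lambda\cong\nabla^\lambda\qquad\text{and}\qquad\Tor_1^{KS_r}(V^{\otimes r},S^\lambda)=0
\end{equation}
for all $\lambda\in\Par(r)$ and all $V$. (These are the duals of the statements that $\Hom_{KS_r}(V^{\otimes r},-)$ takes a dual Specht module to the corresponding Weyl module, and that its first derived functor vanishes on dual Specht modules.)

It follows from \eqref{eq:HN} that if $U$ has a Specht filtration then $\mathcal{G}U$ has a good filtration. The converse also holds, because passing to the $(1^r)$-weight space is exact, and takes $\mathcal{G}U$ to $U$ and $\nabla^\lambda$ to $S^\lambda$: see \cite[\S6]{Green}.

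We compute $\mathcal{G}H^\nu_\mu$ by taking coinvariants first for the base group of $S_m\wr S_n$ and then for the top group:
\begin{align*}
(\mathcal{G}H^\nu_\mu)(V)&\cong(V^{\otimes m})^{\otimes n}\otimes_{K(S_m\wr S_n)}\bigl((S^\mu)^{\otimes n}\otimes\Inf S^\nu\bigr)\\
&\cong(V^{\otimes m}\otimes_{KS_m}S^\mu)^{\otimes n}\otimes_{KS_n}S^\nu.
\end{align*}
By \eqref{eq:HN} this is $\nabla^\nu(\nabla^\mu(V))$. Hence $H^\nu_\mu$ has a Specht filtration if and only if $\nabla^\nu\circ\nabla^\mu$ has a good filtration, and the theorem follows from Theorem~\ref{thm:good}.\hfill$\qed$

\begin{remark}
Some restriction on $p$ is needed. If $p=2$ then $H^{(1,1)}_{(2)}\cong H^{(2)}_{(2)}$, which has a Specht filtration by \cite{Paget}. However, the hook lengths in the single column of $(1,1)$ have different $2$-adic valuations.
\end{remark}

\section{Proof of Theorem~\ref{thm:hw}}\label{sec:hw}

Let $M=\nabla^\nu\circ\nabla^\mu$. By the universal property of Weyl modules, $c_\lambda=\dim\Hom(\Delta^\lambda,M)$. The main step is the following result.

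\begin{proposition}\label{prop:smallWeight}
Every block summand of $M$ of weight less than $m$ has a good filtration.
\end{proposition}

\begin{proof}
Let $i>0$. The functor $I^{\otimes n}$ is projective and is fixed by $\Theta$. Hence
\[ \Hom\bigl(I^{\otimes n},H^i(\Theta^m\nabla^\nu)\bigr)\cong\Hom\bigl(I^{\otimes n},\Theta^m\nabla^\nu[i]\bigr)\cong\Ext^i(I^{\otimes n},\nabla^\nu)=0. \]
By (P4), each composition factor of $H^i(\Theta^m\nabla^\nu)$ therefore has the form $L\otimes N^{(1)}$ with $N$ of positive degree. Thus $\ch H^i(\Theta^m\nabla^\nu)\in J_1$.

If $g$ is a symmetric function of degree $m$ and $a\ge1$, then $\psi_{(pa)}\circ g$ is a linear combination of power sums of degree $pam$ in which every part is divisible by $p$. Hence $f\circ g\in J_m$ for every $f\in J_1$. By Proposition~\ref{prop:plethysm}, $\ch H^i(\Theta M)\in J_m$. By Lemma~\ref{lemma:blocks}, every block summand of $H^i(\Theta M)$ of weight less than $m$ is zero.

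Now let $M_\gamma$ be a non-zero block summand of $M$ of weight less than $m$. By induction on the dominance order, every simple functor in this block lies in the triangulated subcategory generated by those $\nabla^\lambda$ for which $\lambda$ has $p$-core $\gamma$. The same is then true of $M_\gamma$. By \eqref{eq:Theta}, the cohomology of $\Theta M_\gamma$ lies in the block with $p$-core $\gamma'$, which has the same weight. Since $H^i(\Theta M_\gamma)$ is a summand of $H^i(\Theta M)$, it is zero for all $i>0$. Hence $\gfd M_\gamma=0$ by Lemma~\ref{lemma:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hw}]
Suppose that $\lambda$ has $p$-weight less than $m$, or that $\nu$ satisfies the condition in Theorem~\ref{thm:good}. By Proposition~\ref{prop:smallWeight} or Theorem~\ref{thm:good}, respectively, $\Ext^i(\Delta^\lambda,M)=0$ for all $i>0$. Hence $c_\lambda=\langle s_\nu\circ s_\mu,s_\lambda\rangle$ by \eqref{eq:Euler}.

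Suppose instead that $M$ has no good filtration. List the partitions of $mn$ as $\lambda(1),\lambda(2),\ldots$ in an increasing order that refines the dominance order. Let $M_k$ be the largest subfunctor of $M$ whose composition factors have highest weights among $\lambda(1),\ldots,\lambda(k)$. The socle of $M_k/M_{k-1}$ is a sum of, say, $b_k$ copies of the simple functor of highest weight $\lambda(k)$. Among functors with these composition factors, the injective hull of this simple functor is $\nabla^{\lambda(k)}$ and its projective cover is $\Delta^{\lambda(k)}$. Hence $M_k/M_{k-1}$ embeds in a sum of $b_k$ copies of $\nabla^{\lambda(k)}$, and
\[ b_k=\dim\Hom(\Delta^{\lambda(k)},M_k)=c_{\lambda(k)}. \]
At least one of these embeddings is not surjective, so
\[ \sum_\lambda c_\lambda\dim\nabla^\lambda(E)>\dim M(E)=\sum_\lambda\langle s_\nu\circ s_\mu,s_\lambda\rangle\dim\nabla^\lambda(E). \]
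Therefore $c_\lambda>\langle s_\nu\circ s_\mu,s_\lambda\rangle$ for some $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW}
K.~Akin, D.~A. Buchsbaum and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem{Alexandre}
T.~Alexandre, \emph{Positivity, plethysm and hyperbolicity of Siegel varieties in positive characteristic}, arXiv:2206.05804.

\bibitem{BoffiSkew}
G.~Boffi, \emph{Characteristic-free decomposition of skew Schur functors}, J. Algebra \textbf{125} (1989), 288--297.

\bibitem{Boffi}
G.~Boffi, \emph{On some plethysms}, Adv. Math. \textbf{89} (1991), 107--126.

\bibitem{ChalupnikKoszul}
M.~Cha{\l}upnik, \emph{Koszul duality and extensions of exponential functors}, Adv. Math. \textbf{218} (2008), 969--982.

\bibitem{ChalupnikWeyl}
M.~Cha{\l}upnik, \emph{Extensions of Weyl and Schur functors}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 27--48.

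\bibitem{dBPW}
M.~de~Boeck, R.~Paget and M.~Wildon, \emph{Plethysms of symmetric functions and highest weight representations}, Trans. Amer. Math. Soc. \textbf{374} (2021), 8013--8043.

\bibitem{DP}
A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem{DonkinBlocks}
S.~Donkin, \emph{On Schur algebras and related algebras IV. The blocks of the Schur algebras}, J. Algebra \textbf{168} (1994), 400--429.

\bibitem{DonkinBook}
S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser., vol.~253, Cambridge University Press, 1998.

\bibitem{FFSS}
V.~Franjou, E.~M. Friedlander, A.~Scorichenko and A.~Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. \textbf{150} (1999), 663--728.

\bibitem{FP}
E.~M. Friedlander and B.~J. Parshall, \emph{Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. \textbf{108} (1986), 235--253.

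\bibitem{FS}
E.~M. Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{Green}
J.~A. Green, \emph{Polynomial representations of $\GL_n$}, 2nd ed., Lecture Notes in Mathematics, vol.~830, Springer, 2007.

\bibitem{HN}
D.~J. Hemmer and D.~K. Nakano, \emph{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. \textbf{69} (2004), 623--638.

\bibitem{JK}
G.~D. James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{JM}
G.~D. James and A.~Mathas, \emph{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. \textbf{74} (1997), 241--274.

\bibitem{KN}
A.~S. Kleshchev and D.~K. Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001), 339--355.

\bibitem{Krause}
H.~Krause, \emph{Koszul, Ringel and Serre duality for strict polynomial functors}, Compos. Math. \textbf{149} (2013), 996--1018.

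\bibitem{Paget}
R.~Paget, \emph{A family of modules with Specht and dual Specht filtrations}, J. Algebra \textbf{312} (2007), 880--890.

\bibitem{Parker}
A.~E. Parker, \emph{On the good filtration dimension of Weyl modules for a linear algebraic group}, J. Reine Angew. Math. \textbf{562} (2003), 5--21.

\bibitem{Stanley}
R.~P. Stanley, \emph{Positivity problems and conjectures in algebraic combinatorics}, Mathematics: frontiers and perspectives, Amer. Math. Soc., 2000, pp.~295--319.

\bibitem{Totaro}
B.~Totaro, \emph{Projective resolutions of representations of $\GL(n)$}, J. Reine Angew. Math. \textbf{482} (1997), 1--13.

\bibitem{Touze}
A.~Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra \textbf{217} (2013), 1642--1673; arXiv:1103.4580.

\end{thebibliography}

\end{document}
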